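# A short proof of the limit theorems for heteroscedastic time series extremes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bücher and Jennessen state central limit theorems for the sequential tail empirical process of a heteroscedastic time series, the integrated scedasis estimator, its bootstrap, and a kernel estimator. We derive all four from one elementary functional limit theorem. Tightness follows by splitting the exceedances into layers of independent points and applying Doob's inequality twice. No chaining, entropy or cluster-functional theory is used, and several hypotheses become unnecessary.

The original proof relies on a lemma that its authors have withdrawn, and we show that the theorems are false exactly as printed. We prove them under the missing hypothesis and show that this hypothesis is necessary.

## 1. Setting and results

### The model

For each $n$ we observe $X_1,\dots,X_n$, with continuous distribution functions $F_{n,i}$ and order statistics $X_{n,1}\le\dots\le X_{n,n}$. The $F_{n,i}$ share their right endpoint $x^*$ with a continuous distribution function $F$ that is strictly increasing on its support. The *scedasis function* $c$ is a positive, $\frac12$-Hölder probability density on $[0,1]$.

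Let $k=k_n\to\infty$ be integers with $p:=k/n\to0$. Fix $L\ge1$ and put
$$C(s)=\int_0^s c,\qquad \bar c=\max c,\qquad b=1+L\bar c,\qquad V_i=1-F_{n,i}(X_i).$$
We assume the following.

- **(H1)** $V_1,\dots,V_n$ is a stretch of a stationary sequence $(V_t)_{t\in\mathbb Z}$ whose law does not depend on $n$. The sequence $(1/V_t)$ is regularly varying: for every $j$, as $u\downarrow0$, the law of $(u/V_0,\dots,u/V_j)$ given $V_0<u$ converges to that of $(Y_0,\dots,Y_j)$.
- **(H2)** There are positive integers $\ell=\ell_n$ and $r=r_n$ with $\ell=o(r)$, $rp\to0$ and $(n/r)\beta(\ell)\to0$. Here $\beta(\ell)$ is the total variation distance between the joint law of $(V_t)_{t\le0}$ and $(V_t)_{t\ge\ell}$ and the product of their laws.
- **(H3)** Let $N(x)=\#\{1\le i\le r:V_i<px\}$ and $N=N(b)$. Then $EN^{2+\delta}=O(rp)$ for some $\delta>0$.
- **(H4)** For a positive, eventually decreasing function $A$ tending to $0$,
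$$\sup_n\max_{i\le n}\Big|\frac{1-F_{n,i}(x)}{1-F(x)}-c(i/n)\Big|=O\Big(A\Big(\frac1{1-F(x)}\Big)\Big),\qquad x\uparrow x^*.$$

These are Conditions (B0)–(B4) and (B6) of [BJ], without the requirement $r=o(\sqrt k)$. (Their (B3) prints $r=o(\sqrt k\vee n/k)$, but is used throughout to mean both $r=o(\sqrt k)$ and $r=o(n/k)$.)

### The statistics

Define
$$\mathbb S_n(s,x)=\sqrt k\Big\{\frac1k\sum_{i\le ns}\mathbf 1\{V_i<p\,c(i/n)x\}-xC(s)\Big\},$$
$$\mathbb F_n(s,x)=\sqrt k\Big\{\frac1k\sum_{i\le ns}\mathbf 1\{1-F(X_i)<px\}-xC(s)\Big\},$$
$$\hat C_n(s)=\frac1k\sum_{i\le ns}\mathbf 1\{X_i>X_{n,n-k}\},\qquad 
\tilde c_n(s)=\frac1{kh}\sum_{i\le n}\mathbf 1\{X_i>X_{n,n-k}\}\,\kappa\Big(\frac{s-i/n}h\Big).$$

For the kernel estimator $s$ is fixed. Let $J$ be $[-1,1]$, $[-1,0]$ or $[0,1]$ according as $0<s<1$, $s=0$ or $s=1$. The kernel $\kappa$ is Lipschitz on $J$, vanishes elsewhere, and satisfies $\int\kappa=1$ and $\int u\kappa(u)\,du=0$. For large $n$ this covers the boundary-corrected estimator of [BJ].

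For the bootstrap, let $I_j=\{(j-1)r+1,\dots,jr\}$. Take bounded i.i.d. multipliers $\xi_j$, $j\le n/r$, independent of the data, with mean $0$, variance $1$ and average $\bar\xi$. Put
$$\mathbb D_n^\xi(s)=\frac1{\sqrt k}\sum_{j\le n/r}(\xi_j-\bar\xi)\sum_{i\in I_j,\ i\le ns}\mathbf 1\{X_i>X_{n,n-k}\},\qquad \mathbb C_n^\xi=\mathbb D_n^\xi-\hat C_n\,\mathbb D_n^\xi(1).$$

The limits involve $d_j(x,y)=\lim_{u\downarrow0}u^{-1}P(V_0<ux,\,V_j<uy)$ and
$$D(x,y)=d_0(x,y)+\sum_{j\ge1}\{d_j(x,y)+d_j(y,x)\},\qquad \sigma^2=D(1,1).$$
For $x\le1$ we have $d_j(x,y)=P(Y_0>1/x,\,Y_j>1/y)$, as in [BJ]. For $x>1$ that formula must be extended by homogeneity, even for independent data.

Let $\mathbb S$ denote a continuous centered Gaussian process with covariance $C(s\wedge t)D(x,y)$. Its existence is part of each convergence statement below.

### The theorem

For $0<a\le b$, let $E_K(a)$ be the event that $V_i<pa$ and $V_j<pa$ for some $i,j\in I_1$ with $|i-j|>K$. Consider the anticlustering condition
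$$\lim_{K\to\infty}\limsup_{n\to\infty}\frac{P(E_K(a))}{rp}=0.\tag{AC$_a$}$$
By a union bound it follows from Smith's usual summability condition [S], which [KSW] verify for a large class of Markov models.

Consider also the rate condition
$$\sqrt k\,A\Big(\frac n{k(1+\epsilon_n)}\Big)\to0\quad\text{for some }\epsilon_n\to0\text{ with }\sqrt k\,\epsilon_n\to\infty.\tag{R}$$
It follows from $\sqrt kA(n/(2k))\to0$. It is equivalent to $\sqrt kA(n/k)\to0$ whenever $A(t/2)=O(A(t))$, for instance when $A$ is regularly varying.

**Theorem 1.** *Assume (H1)–(H4). Then the series $D$ converges, and the following hold.*

**(a)** *$\mathbb S_n\rightsquigarrow\mathbb S$ in $\ell^\infty([0,1]\times[0,L])$ if and only if $(\mathrm{AC}_{L\bar c})$ holds. If $\sqrt kA(n/(Lk))\to0$, then $\mathbb F_n-\mathbb S_n\to0$ in probability in this space.*

**(b)** *Assume (R). Then*
$$\sqrt k(\hat C_n-C)\rightsquigarrow\mathbb S(\cdot,1)-C(\cdot)\,\mathbb S(1,1)\quad\text{in }\ell^\infty([0,1])$$
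*if and only if $(\mathrm{AC}_{\bar c})$ holds.*

**(c)** *Assume (R), $c\in C^2([0,1])$, $h\to0$, $kh\to\infty$ and $k^{1/5}h\to\lambda\ge0$. Fix $s\in[0,1]$. Then*
$$\sqrt{kh}\,\{\tilde c_n(s)-c(s)\}\rightsquigarrow\mathcal N\Big(\tfrac12\lambda^{5/2}c''(s)\int u^2\kappa(u)\,du,\ \ c(s)\sigma^2\int\kappa^2\Big)$$
*if and only if $(\mathrm{AC}_{c(s)})$ holds.*

**(d)** *Assume (R) and $(\mathrm{AC}_{\bar c})$, and take finitely many independent multiplier sequences. Then $\sqrt k(\hat C_n-C)$ and the corresponding processes $\mathbb C_n^\xi$ converge jointly to independent copies of the limit in (b).*

### Previous work and what is new

The model and the results for independent data are due to Einmahl, de Haan and Zhou [EHZ]. Tail empirical processes of stationary mixing sequences are treated in [D, Ro, DR, KSW]. Parts (a), (b), (c), (d) correspond to Propositions 6.1–6.2 and Theorems 3.2, 3.1, 4.1 of Bücher and Jennessen [BJ]. A weighted version of (a) is in [JB]. Recent related work concerns other estimators [DHS] or consistency under censoring [BH]. The simplest earlier argument I know for these results is that of [BJ].

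**The proof is simpler.** For (a), [BJ] verify the six hypotheses of a chaining-based central limit theorem for manageable arrays. They also use cluster functionals and the spectral decomposition of the tail process. They then need the functional delta method for (b), a second long blocking argument for (c), and a further chaining bound for (d).

Here Lemma 2 gives all the tightness, and Proposition 4 gives all the limits. Part (c) is Proposition 4 applied to the observations in the kernel window. The only outside tools are Doob's inequality, symmetrization, Lyapunov's central limit theorem, the Arzelà–Ascoli theorem, and the basic criterion for weak convergence [VW, §1.5]. That criterion says that finite-dimensional convergence and asymptotic uniform equicontinuity in probability on a compact rectangle imply weak convergence in $\ell^\infty$ to a continuous limit.

**Several hypotheses disappear.** We do not assume the increment condition (B5) of [BJ], nor $r=o(\sqrt k)$, $r=o(\sqrt{kh})$ or $h\ge k^{-1/3}$.

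**The printed statements need two corrections.** These remarks refer to the arXiv version of [BJ]; I have not compared it with the journal version.

1. [BJ] do not assume (AC). They obtain it from Lemma 5.2(vii) of [DR], which Drees and Rootzén withdrew in its $\beta$-mixing form, remarking that it is probably false [DR′]. Example 1 shows that it is false, and that the printed limit theorems fail with it. Since (AC) is necessary, assuming it loses no valid case.
2. In (b) and (d), [BJ] assume only $\sqrt kA(n/k)\to0$. Example 2 shows that this is insufficient for irregular $A$ and $k$. In (b) we use (R) only to remove an explicit bias term, and Proposition 5 shows that this term must vanish whenever the conclusion holds.

The proof occupies Sections 2–5. Section 6 only justifies the corrections. The separate consistency result of [BJ] for the extremal index is not considered.

Throughout, $n$ is large, and $\lesssim$ hides constants depending only on the model.

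## 2. A maximal inequality

A *quadrant* is a set $Q_{s,x}=(-\infty,s]\times(-\infty,x)$. For a finite family $\Pi$ of disjoint Borel sets in the plane and a finite signed measure $\nu$, put
$$\|\nu\|_\Pi=\max_{B\in\Pi}\ \sup_{Q}|\nu(B\cap Q)|.$$
Quadrants with rational corners suffice, so there is no measurability problem.

**Lemma 2.** *Let $\mu_1,\dots,\mu_m$ be independent point processes in the plane, each with a bounded number $|\mu_j|$ of points. Put $\mu=\sum_j\mu_j$ and $\pi_\alpha=\sum_jP(|\mu_j|\ge\alpha)$. If $E\mu(B)\le v$ for all $B\in\Pi$, then*
$$E\|\mu-E\mu\|_\Pi\le5\sum_{\alpha\ge1}\min\big\{((v+1)\pi_\alpha)^{1/4},\ \pi_\alpha^{1/2}\big\}.$$
*The same bound, multiplied by $\|\xi_1\|_\infty$, holds for $E\|\sum_j\xi_j\mu_j\|_\Pi$ if the $\xi_j$ are bounded, centered, i.i.d. and independent of the $\mu_j$.*

*Proof.* First attach independent fair signs to $M$ fixed points. Rank the points by abscissa and by ordinate, breaking ties arbitrarily. Let $\Sigma(u,u')$ be the sum of the signs of the points whose two ranks are at most $u$ and $u'$. The sum over any quadrant has this form.

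Reveal the signs from left to right. Each $\Sigma(\cdot,u')$ is a martingale, so $\max_{u'}|\Sigma(\cdot,u')|$ is a submartingale. Also $\Sigma(M,\cdot)$ is a simple random walk. Two applications of Doob's $L^4$ inequality give
$$E\max_{u,u'}\Sigma(u,u')^4\le(4/3)^8\,E\,\Sigma(M,M)^4\le30M^2.\tag1$$

With independent fair signs $\varepsilon_j$, symmetrization gives
$$E\|\mu-E\mu\|_\Pi\le2E\Big\|\sum_j\varepsilon_j\mu_j\Big\|_\Pi .$$
Number the points of each $\mu_j$ lexicographically. Let the *layer* $\nu_\alpha$ consist of the $\alpha$-th point of every $\mu_j$ that has one. Then $\sum_j\varepsilon_j\mu_j=\sum_\alpha\nu_\alpha^\varepsilon$, where $\nu_\alpha^\varepsilon$ is the layer with its signs attached.

Within a layer the signs are independent. Condition on the points, bound the maximum over $B$ by a sum of fourth powers, and apply (1):
$$E\|\nu_\alpha^\varepsilon\|_\Pi\le30^{1/4}\,E\Big(\sum_{B\in\Pi}\nu_\alpha(B)^2\Big)^{1/4}.$$
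The last expectation is at most $E|\nu_\alpha|^{1/2}\le\pi_\alpha^{1/2}$. Moreover, $\nu_\alpha(B)$ is a sum of independent indicators, so $E\nu_\alpha(B)^2\le(v+1)E\nu_\alpha(B)$. By Jensen's inequality, that expectation is therefore also at most $((v+1)\pi_\alpha)^{1/4}$. Sum over $\alpha$ and use $2\cdot30^{1/4}<5$.

With multipliers, condition on them together with the points. The right side of (1) gains the factor $\|\xi_1\|_\infty^4$, and nothing else changes. ∎

The double use of Doob's inequality goes back to Wichura [W] and Cairoli [Ca]. The sum $\sum_\alpha\pi_\alpha^{1/2}$ is analogous to the $L_{2,1}$ norm in the multiplier inequality [VW, §2.9].

## 3. Block covariances

If $0\le W\le N$ and $t>0$, then $WN\le tW+t^{-\delta}N^{2+\delta}$. Taking $t=\eta^{-1/(1+\delta)}$ and using (H3), we get
$$EW\le\eta\,rp\quad\Longrightarrow\quad E[WN]\lesssim\eta^{\delta/(1+\delta)}\,rp.\tag2$$
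The choice $W=|N(x)-N(x')|$, $\eta=|x-x'|$ shows that (B5) of [BJ] is automatic. It also shows that the uniformly bounded functions
$$\gamma_n(x,y)=\frac{E[N(x)N(y)]}{rp},\qquad x,y\in[0,b],$$
are equicontinuous. Hence every subsequence has a further subsequence along which $\gamma_n$ converges uniformly. Call any such limit $\gamma$ a *limit covariance*.

**Lemma 3.** *The $d_j$ exist and are homogeneous of degree one, and $D$ is finite. Every limit covariance satisfies $\gamma\ge D$. For $0<a\le b$ the following are equivalent:*

1. *$(\mathrm{AC}_a)$ holds;*
2. *every limit covariance equals $D$ on $[0,a]^2$;*
3. *every limit covariance satisfies $\gamma(a,a)=D(a,a)$.*

*Proof.* Fix $0<x\le1$. By (H1),
$$u^{-1}P(V_0<ux,\,V_j<uy)\to P(Y_0>1/x,\,Y_j>1/y)$$
for all but countably many $y>0$. The left side is 1-Lipschitz in $y$ and the right side is monotone, so there are no exceptions. Rescaling $u$ gives existence for all $x,y$, and homogeneity.

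Let $D_K$ be the series $D$ truncated at lag $K$. Let $R_K(x,y)$ count the pairs $i,j\in I_1$ with $|i-j|>K$, $V_i<px$ and $V_j<py$. Expanding $N(x)N(y)$ and using stationarity gives, for fixed $K$,
$$\gamma_n(x,y)=D_K(x,y)+\frac{ER_K(x,y)}{rp}+o(1).\tag3$$
Thus $D\le\gamma<\infty$ on $[0,b]^2$. Furthermore, for every $t>0$,
$$\mathbf 1_{E_K(a)}\le R_K(a,a)\le N^2\mathbf 1_{E_K(a)}\le t^2\mathbf 1_{E_K(a)}+t^{-\delta}N^{2+\delta}.$$
So $(\mathrm{AC}_a)$ is equivalent to $\lim_K\limsup_nER_K(a,a)/(rp)=0$. Since $R_K$ increases in both arguments, (3) gives the equivalences. ∎

## 4. One functional limit theorem

We use two kinds of *marks*:
$$T_i=\frac{V_i}{p\,c(i/n)}\qquad\text{or}\qquad T_i=\frac{1-F(X_i)}p.$$
Almost surely $X_i=F_{n,i}^{-1}(1-V_i)$, with the left-continuous inverse. So in both cases $T_i$ is a function of $V_i$, and
$$\{T_i<x\}=\{V_i<p\,q_i(x)\},\qquad 0\le x\le\Lambda:=L+\frac1{2\bar c},$$
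for a continuous nondecreasing function $q_i$ with $q_i(0)=0$. For the first kind, $q_i(x)=xc(i/n)$. For the second, $q_i(x)=\{1-F_{n,i}(F^{-1}(1-px))\}/p$, and (H4) gives
$$|q_i(x)-xc(i/n)|\lesssim xA\big(n/(kx)\big).\tag4$$
Since $\Lambda\bar c<b$, in both cases $q_i\le b$.

**Proposition 4.** *Work along a subsequence on which $\gamma_n\to\gamma$. Take $n'\le n$ consecutive observations, renumbered $1,\dots,n'$, with $k':=n'p\to\infty$. Suppose that*
$$\max_{i\le n'}\sup_{x\le\Lambda}|q_i(x)-xg(i/n')|\to0$$
*for a continuous function $g:[0,1]\to(0,\bar c]$. Then*
$$Z_n(s,x)=\frac1{\sqrt{k'}}\sum_{i\le n's}\big(\mathbf 1\{T_i<x\}-pq_i(x)\big)$$
*converges weakly in $\ell^\infty([0,1]\times[0,\Lambda])$ to a continuous centered Gaussian process $Z$ with*
$$E[Z(s,x)Z(t,y)]=\int_0^{s\wedge t}\gamma\big(xg(u),yg(u)\big)\,du.\tag5$$

*Proof.* **Independence.** Cut $1,\dots,n'$ into $m=\lceil n'/r\rceil$ blocks $I_j$, the last possibly incomplete. Since $r/n'=rp/k'\to0$, we have $mrp\sim k'$. Write $N_j(x)=\#\{i\in I_j:V_i<px\}$.

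Split each block into a *long piece*, its first $r-\ell$ indices, and a *short piece*, the rest. Accordingly $Z_n=Z_n^{\rm long}+Z_n^{\rm short}$. We show that $Z_n^{\rm long}\rightsquigarrow Z$ and $Z_n^{\rm short}\rightsquigarrow0$.

Each claim concerns one family of pieces, and pieces in one family are at least $\ell$ apart. By induction from the definition of $\beta$, their joint law is within total variation distance $(m-1)\beta(\ell)\to0$ of the product of their laws (the standard blocking argument, see [E]). We may therefore take the pieces in the family to be independent.

Let $\mu_j$ consist of the points $(i/n',T_i)$ with $i$ in the $j$-th piece and $T_i<\Lambda$. The process under study is $k'^{-1/2}(\mu-E\mu)(Q_{s,x})$. Moments of a single $\mu_j$ can still be computed in the original sequence, where $|\mu_j|\le N_j(b)$.

**Equicontinuity.** Let $\Pi$ partition $(0,1]\times[0,\Lambda)$ into $M$ equal vertical strips, or into $M$ equal horizontal strips. In either case $E\mu(B)\le k'(b/M+o(1))$ for every strip. By (H3) and Markov's inequality, $\pi_\alpha\lesssim k'\alpha^{-2-\delta}$. Lemma 2 gives
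$$\limsup_n\frac{E\|\mu-E\mu\|_\Pi}{\sqrt{k'}}\lesssim\sum_{\alpha\ge1}\min\{M^{-1/4},\alpha^{-1-\delta/2}\},$$
which tends to $0$ as $M\to\infty$.

Changing $s$ by at most $1/M$, or $x$ by at most $\Lambda/M$, affects at most two strips of the corresponding partition. It therefore changes the process by at most $4k'^{-1/2}\|\mu-E\mu\|_\Pi$. This proves asymptotic equicontinuity for both families.

**Finite-dimensional limits.** For short pieces $E|\mu_j|\le\ell pb=o(rp)$. By (2), $E|\mu_j|^2=o(rp)$ uniformly in $j$, so $\operatorname{Var}Z_n^{\rm short}(s,x)\to0$.

For long pieces, let $jr\le n'(s\wedge t)$ and put $g_j=g(jr/n')$. The variable $|\mu_j(Q_{s,x})-N_j(xg_j)|$ is at most $N_j(b)$, and its mean is at most
$$\ell pb+p\sum_{i\in I_j}|q_i(x)-xg_j|=o(rp).$$
The same holds for $(t,y)$. Products of means are $O((rp)^2)=o(rp)$. So (2) gives, uniformly in these $j$,
$$\operatorname{Cov}\big(\mu_j(Q_{s,x}),\mu_j(Q_{t,y})\big)=rp\,\{\gamma(xg_j,yg_j)+o(1)\}.$$
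The next block contributes $O(rp)$ and later blocks contribute nothing. Summing and dividing by $k'$ gives a Riemann sum for (5).

Finally,
$$k'^{-1-\delta/2}\sum_jE|\mu_j|^{2+\delta}\lesssim k'^{-\delta/2}\to0.$$
Lyapunov's theorem, applied to linear combinations, completes the proof. ∎

## 5. Proof of Theorem 1

Fix a subsequence along which $\gamma_n\to\gamma$. We first find all four limits along it, without using (AC). Unless stated otherwise, Proposition 4 is applied with $n'=n$ and $g=c$. Hölder continuity gives
$$\sup_s\Big|\frac1n\sum_{i\le ns}c(i/n)-C(s)\Big|=O(n^{-1/2})=o(k^{-1/2}).\tag6$$

### The tail empirical processes

With marks of the first kind, (6) gives $\mathbb S_n=Z_n+o(1)\rightsquigarrow Z$ on $[0,1]\times[0,\Lambda]$.

Suppose that $\sqrt kA(n/(Lk))\to0$. By (4) there is $\eta=o(k^{-1/2})$ such that, for $x\le L$, the functions $q_i(x)$ of the second kind lie between $(1\pm\eta)xc(i/n)$. Hence
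$$\mathbb S_n(s,(1-\eta)x)-L\eta\sqrt k\le\mathbb F_n(s,x)\le\mathbb S_n(s,(1+\eta)x)+L\eta\sqrt k.$$
Equicontinuity gives $\mathbb F_n-\mathbb S_n\to0$ uniformly on $[0,1]\times[0,L]$, in probability.

### The integrated scedasis estimator

From now on use marks of the second kind. Put
$$G_n(s,x)=\frac1k\sum_{i\le ns}\mathbf 1\{T_i<x\},\qquad \bar G_n(s,x)=\frac1n\sum_{i\le ns}q_i(x),$$
so that $Z_n=\sqrt k(G_n-\bar G_n)$. Let $y_n$ be the $(k+1)$-th smallest mark. Since $G_n(1,x)\to x$ in probability for $x\le\Lambda$, we have $y_n\to1$ in probability. We may thus work on the event $0<y_n<\Lambda$, where $\hat C_n=G_n(\cdot,y_n)$.

Even in the presence of ties, $G_n(1,y_n)\le1<G_n(1,y_n+)$. Therefore
$$Z_n(1,y_n)\le\zeta_n:=\sqrt k\{1-\bar G_n(1,y_n)\}\le Z_n(1,y_n+),$$
and equicontinuity gives $\zeta_n=Z_n(1,1)+o_P(1)$. Define the bias term
$$\Delta_n(s)=\sqrt k\{\bar G_n(s,y_n)-C(s)\bar G_n(1,y_n)\}.$$
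Then, uniformly in $s$,
$$\begin{aligned}\sqrt k\{\hat C_n(s)-C(s)\}&=Z_n(s,y_n)-C(s)\zeta_n+\Delta_n(s)\\&=Z_n(s,1)-C(s)Z_n(1,1)+\Delta_n(s)+o_P(1).\end{aligned}\tag7$$

Under (R), (4) and (6) give $\bar G_n(s,x)=xC(s)+o(k^{-1/2})$ uniformly in $s$ and $x\le1+\epsilon_n$. Since $\zeta_n=O_P(1)$ and $\sqrt k\epsilon_n\to\infty$, monotonicity of $\bar G_n(1,\cdot)$ gives $P(y_n\le1+\epsilon_n)\to1$. Consequently
$$\|\Delta_n\|_\infty=o_P(1),\qquad y_n=1+O_P(k^{-1/2}).\tag8$$
Thus $\sqrt k(\hat C_n-C)\rightsquigarrow Z(\cdot,1)-C(\cdot)Z(1,1)$.

### The kernel estimator

With $w_i=\kappa((s-i/n)/h)$, write
$$\tilde c_n(s)=\frac1{kh}\sum_iw_i\big(\mathbf 1\{T_i<y_n\}-pq_i(y_n)\big)+\frac1{nh}\sum_iw_iq_i(y_n).\tag9$$
By (4), (R) and (8), $q_i(y_n)=c(i/n)+O_P(k^{-1/2})$ uniformly in $i$. A Riemann sum and Taylor's formula show that the second term of (9) is
$$c(s)+\tfrac12h^2c''(s)\int u^2\kappa(u)\,du+o(h^2)+O\Big(\frac1{nh}\Big)+O_P(k^{-1/2}).$$
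Subtracting $c(s)$ and multiplying by $\sqrt{kh}$ gives, in the limit, the mean in (c).

For the first term, apply Proposition 4 to the window $\{i:(s-i/n)/h\in J\}$. Here $n'=|J|nh+O(1)$, $k'\sim|J|kh\to\infty$ and $g\equiv c(s)$. Call the resulting process $Z_n'$. Since $y_n\to1$, equicontinuity shows that $Z_n'(\cdot,y_n)$ converges to a Brownian motion with variance parameter $\gamma(c(s),c(s))$.

Put $w(u)=\kappa(\max J-|J|u)$. The $i$-th weight in the window is $w(i/n')+O(1/n')$. Integration by parts shows that $\sqrt{kh}$ times the first term of (9) equals
$$\sqrt{\frac{k'}{kh}}\Big\{w(1)Z_n'(1,y_n)-\int_0^1Z_n'(u,y_n)\,w'(u)\,du\Big\}+o(1).$$
The braces contain a continuous linear functional of $Z_n'(\cdot,y_n)$. The limit is therefore centered normal, with variance
$$\gamma(c(s),c(s))\,|J|\int_0^1w^2=\gamma(c(s),c(s))\int\kappa^2 .$$

### The bootstrap

Put
$$Z_n^\xi(s,x)=k^{-1/2}\sum_{j\le n/r}\xi_j\,\#\{i\in I_j:i\le ns,\ T_i<x\}.$$
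The proof of Proposition 4 applies jointly to $Z_n$ and the processes $Z_n^\xi$. Lemma 2 gives equicontinuity, and boundedness of the multipliers preserves Lyapunov's condition. Each process has the limiting covariance (5) because $E\xi_j^2=1$, and all cross-covariances vanish because $E\xi_j=0$. So these processes converge jointly to independent copies of $Z$.

Now $\|\mathbb D_n^\xi-Z_n^\xi(\cdot,y_n)\|_\infty\le\sqrt k|\bar\xi|$, and $E[k\bar\xi^2]\sim rp\to0$. Since $y_n\to1$ and $\hat C_n\to C$ uniformly, in probability,
$$\mathbb C_n^\xi=Z_n^\xi(\cdot,1)-C(\cdot)Z_n^\xi(1,1)+o_P(1).$$
Together with (7) and (8), this gives joint convergence to independent copies of $Z(\cdot,1)-C(\cdot)Z(1,1)$.

### Identifying the limits

Let $a=L\bar c$ in (a), $a=\bar c$ in (b) and (d), and $a=c(s)$ in (c). The limits just found involve $\gamma$ only on $[0,a]^2$.

Under $(\mathrm{AC}_a)$, Lemma 3 gives $\gamma=D$ there, and $D(xc,yc)=cD(x,y)$. So the limits are those of Theorem 1. They do not depend on the subsequence, so the full sequences converge.

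Conversely, suppose that the stated convergence holds, and let $\gamma$ be any limit covariance. The function $\rho(x)=\gamma(x,x)-\sigma^2x$ is continuous and nonnegative. Compare the variances of the two descriptions of the limit, at $(1,L)$ in (a), at $1/2$ in (b), and directly in (c). This gives, respectively,
$$\int_0^1\rho(Lc(u))\,du=0,\qquad\int_0^1\big(\mathbf 1\{u\le\tfrac12\}-C(\tfrac12)\big)^2\rho(c(u))\,du=0,\qquad\rho(c(s))=0.$$
In each case $\rho(a)=0$, and Lemma 3 gives $(\mathrm{AC}_a)$. ∎

## 6. Why the printed statements must be corrected

### Example 1: (AC) does not follow from the hypotheses of [BJ]

The idea is to repeat each extreme value after a delay that grows with its size.

Take a Poisson process on $\mathbb Z\times(0,\infty)$ with intensity one half of counting measure times Lebesgue measure. Say that a point $(t,z)$ *visits* the times $t$ and $t+\tau(z)$, where $\tau(z)=1+\lfloor\log_+(1/z)\rfloor$. Let $W_t$ be the smallest $z$ among the points visiting $t$. Then $(W_t)$ is stationary with standard exponential marginals.

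Put $X_t=e^{-W_t}$. Then $F_{n,i}=F$ is uniform, $c\equiv1$, and $V_t=1-e^{-W_t}\le W_t$. Choose
$$k=\lfloor\sqrt n\rfloor,\quad \ell=\lceil\log n\rceil,\quad r=\ell^2,\quad h=k^{-1/5},\quad A(t)=1/t.$$

- **(H1).** Fix $j\ge1$. For small $z_0$, no point with $z<z_0$ visits both $0$ and $j$. So $\{W_0<z_0\}$ and $\{W_j<z_0\}$ are independent, and (H1) holds with $Y_j=0$.
- **(H2).** The past $(W_t)_{t\le0}$ depends only on points with $t\le0$. Deleting those points leaves $(W_t)_{t\ge\ell}$ unchanged unless one of them visits a time $\ge\ell$. The expected number that do so is $\frac12\sum_{j\ge\ell}e^{1-j}$. Hence $\beta(\ell)=O(e^{-\ell})$.
- **(H3).** $N$ is at most twice the number of points that visit $I_1$ and have $z<-\log(1-pb)$. This number is Poisson with mean $O(rp)=o(1)$, so $EN^3=O(rp)$.

Condition (B5) follows from (2), and (H4) and the remaining rate conditions of [BJ] are immediate. So all their hypotheses hold, for every $L$.

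However, with probability asymptotic to $arp/8$ there is a point with $1\le t\le r/2$ and $ap/2<z<ap$. Both times it visits lie in $I_1$ and have $V_i<ap$. Their distance is $\log(1/p)+O(1)\to\infty$. Thus $(\mathrm{AC}_a)$ fails for every $a$. By Theorem 1, none of the four printed weak limits holds.

### Example 2: $\sqrt kA(n/k)\to0$ does not suffice in (b)

For $j\ge1$ let $p_j=2^{-4^j}$, and put $k_n=1/p_j$ for $p_j^{-2}\le n<p_{j+1}^{-2}$. Define
$$e(t)=\sum_{j\ge1}\big(p_j^{5/4}-|t-p_j-p_j^{5/4}|\big)_+ .$$
The summands are tents supported in the disjoint intervals $[p_j,2p_j]$, so $e$ is 1-Lipschitz. Take independent observations with
$$P(1-X_i\le t)=\begin{cases}t+e(t),&i\le n/2,\\ t-e(t),&i>n/2,\end{cases}\qquad 0\le t\le1.$$

Then (H4) holds with $F$ uniform, $c\equiv1$ and $A(u)=1/u+\sup_{t\le1/u}e(t)/t$. Moreover,
$$A(n/k)\le p_j+p_{j+1}^{1/4}=2/k.$$
The $V_i$ are i.i.d. So (AC) and all other hypotheses of [BJ, Theorem 3.2] hold, with $r=\lceil k^{1/4}\rceil$ and $\ell=\lceil k^{1/8}\rceil$.

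Along $n=p_j^{-2}$ we have $p=p_j$ and $\bar G_n(1,x)=x$, while
$$\bar G_n(\tfrac12,x)=\tfrac12x+\tfrac12(x-1)_+\qquad\text{for }|x-1|\le k^{-1/4}.$$
Hence $\Delta_n(\frac12)=\frac12(-\zeta_n)_+$ with probability tending to one. By (7), which does not use (R),
$$\sqrt k\{\hat C_n(\tfrac12)-\tfrac12\}\rightsquigarrow Z(\tfrac12,1)-\tfrac12Z(1,1)+\tfrac12\big(-Z(1,1)\big)_+ .$$
This limit has positive mean, contrary to the printed theorem.

### Nothing is lost in (b)

**Proposition 5.** *Under (H1)–(H4) alone, the convergence in Theorem 1(b) holds if and only if $(\mathrm{AC}_{\bar c})$ holds and $\|\Delta_n\|_\infty\to0$ in probability.*

*Proof.* Sufficiency was proved in Section 5. For necessity, fix $0<s<1$ and a subsequence with $\gamma_n\to\gamma$.

Both $\bar G_n(s,\cdot)$ and $\bar G_n(1,\cdot)-\bar G_n(s,\cdot)$ are nondecreasing. So $\Delta_n(s)=\phi_n(\zeta_n)$ for a deterministic 1-Lipschitz function $\phi_n$. By (7), $\Delta_n(s)$ is tight, so $\phi_n\to\phi$ locally uniformly along a further subsequence. Then
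$$Z(s,1)-C(s)Z(1,1)+\phi(Z(1,1))$$
must have second moment $\sigma^2C(s)(1-C(s))$.

Its conditional variance given $Z(1,1)$ is $v_1v_2/(v_1+v_2)$, where
$$v_1=\int_0^s\gamma(c,c)\ge\sigma^2C(s),\qquad v_2=\int_s^1\gamma(c,c)\ge\sigma^2(1-C(s)).$$
Both inequalities must therefore be equalities. As $\gamma$ was arbitrary, Lemma 3 gives $(\mathrm{AC}_{\bar c})$.

Now $Z(s,1)-C(s)Z(1,1)$ is independent of $Z(1,1)$ and accounts for the whole second moment, so $\phi=0$. Thus $\Delta_n(s)\to0$ in probability for each $s$. By (7), $\Delta_n$ is asymptotically equicontinuous, so the convergence is uniform. ∎
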